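\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\HSpin}{\mathbf{HSpin}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
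\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Spin Groups over Laurent Series Fields]{The Torsion Index of Spin Groups over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Ofek, Reichstein, and Scavia attach to an algebraic group $\bG$ a variant $t_2(\bG)$ of Grothendieck's torsion index $t(\bG)$ by allowing only torsors over fields of iterated Laurent series, and they raise the problem of computing it for the spin groups. We determine its exponential growth rate, showing that $t_2(\Spin_n)=2^{n/2-o(n)}$. Although $t(\Spin_n)$ has the same growth rate, we show that the quotient $t(\Spin_n)/t_2(\Spin_n)$ grows faster than any power of $n$, and that the two indices agree exactly when $n\leq 14$ or $n\in\{23,24\}$. The asymptotic results also hold for half-spin groups in characteristic zero. The proofs measure how far a self-dual binary code can be from the codes spanned by words of weight two.
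\medskip

\tableofcontents

\section*{Introduction}
{%
\renewcommand{\thesubsection}{\Alph{subsection}}
A basic measure of the complexity of a torsor under an algebraic group is the size of the field extensions which split it. Let $k$ be an algebraically closed field of characteristic different from $2$ and let $\bG$ be a reductive $k$--group. The \emph{index} of a $\bG$--torsor over a field is the greatest common divisor of the degrees of its finite splitting fields. From this one obtains two integers,
\begin{enumerate}
\item the \emph{torsion index} $t(\bG)$, which is the least common multiple of the indices of all $\bG$--torsors over all field extensions of $k$, and
\item its divisor $t_2(\bG)$, where one only allows torsors over the fields $k_r=k((x_1))\cdots((x_r))$ for $r\geq 0$.
\end{enumerate}
In characteristic zero, every torsor over $k_r$ is induced from a finite abelian subgroup of $\bG$. The second integer is then the part of the first which can be explained by such subgroups.

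The torsion index was introduced by Grothendieck in \cite{Gr}. Its values for simple groups were studied by Tits in \cite{Ti}, and the cases of the spin groups and of $E_8$ were settled by Totaro in \cite{To1} and \cite{To2}. Lower bounds coming from abelian $p$--subgroups are due to Reichstein and Youssin \cite{RY}. Their method was extended to all finite abelian subgroups of order prime to the characteristic by Ofek, Reichstein, and Scavia in \cite{ORS}, where $t_2(\bG)$ is defined. They show that $t_2(E_8)=60$ in characteristic zero, whereas $t(E_8)=2880$. In \cite[\S1.3]{ORS} they propose to compute $t_2$ for the other simple groups and single out $\Spin_n$, whose abelian subgroups are related to self-dual binary codes by work of Wood \cite{Wo}.

In this paper we find the growth rate of $t_2(\Spin_n)$ and decide for every $n$ whether it equals $t(\Spin_n)$. We do not obtain a closed formula for $t_2(\Spin_n)$, see Remark \ref{rem_gap}. All logarithms are to base $2$. For comparison with the following theorem, Totaro's formula gives $\log t(\Spin_n)=n/2-2\log n+O(1)$.

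\begin{thm}\label{thm_A}
Let $n\geq 3$, let $m=\lceil n/2\rceil$, and let $j$ be the largest integer with $j2^j\leq m$.
\begin{enumerate}
\item\label{thm_A_i} We have $\log t_2(\Spin_n)\geq m-\lceil\sqrt{2m\log m}\,\rceil$.
\item\label{thm_A_ii} We have $\log t_2(\Spin_n)\leq m-\frac{1}{2}j(j+1)$.
\item\label{thm_A_iii} As $n\to\infty$, we have
\[
t_2(\Spin_n)=2^{n/2-o(n)}\quad\text{and}\quad
\frac{t(\Spin_n)}{t_2(\Spin_n)}\geq n^{(\frac12-o(1))\log n}.
\]
\end{enumerate}
\end{thm}

Thus, torsors over Laurent series fields account for the whole exponential growth of the torsion index, but they miss its value by more than any polynomial factor.

The proof begins with a translation into coding theory. A partition of $2m$ coordinates into pairs defines a self-dual code, consisting of the words which are constant on each pair. In Proposition \ref{prop_torsors} we identify $\log t_2(\Spin_n)$ with the largest distance from a self-dual code of length $2m$ to this family of codes, the distance between two self-dual codes being the codimension of their intersection in either one. Part \ref{thm_A_i} is then Proposition \ref{prop_lower}, which uses the counting method of MacWilliams, Sloane, and Thompson \cite{MST}. Part \ref{thm_A_ii} is Proposition \ref{prop_upper}. There we gain about $\log m$ dimensions of intersection by pairing off slightly more than half of the coordinates. What remains is again a self-dual code, so this step can be repeated about $\log m$ times. Part \ref{thm_A_iii} is Corollary \ref{cor_asymptotic}.

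Theorem \ref{thm_A} leaves only finitely many $n$ for which the two indices can agree. The following, which is Theorem \ref{thm_equality}, lists them. The two isolated values come from the Golay code.

\begin{thm}\label{thm_B}
Let $n\geq 3$. Then $t_2(\Spin_n)=t(\Spin_n)$ if and only if $n\leq 14$ or $n\in\{23,24\}$.
\end{thm}

The torsors behind our lower bound also restrict the structure of splitting fields, which a divisibility statement about degrees cannot do. In addition, our estimates carry over to the half-spin groups.

\begin{thm}\label{thm_C}
Let $n\geq 3$ and write $t_2(\Spin_n)=2^d$, so that $d=n/2-o(n)$.
\begin{enumerate}
\item\label{thm_C_i} There is a $\Spin_n$--torsor over some $k_r$ such that each of its finite splitting fields contains a Galois extension of $k_r$ with group $(\ZZ/2\ZZ)^d$.
\item\label{thm_C_ii} There is a $\Spin_n$--torsor over some $k_r$ which is not split by the function field of any torsor under an abelian variety of dimension $g\geq1$ with $9g^2+2g\leq d$.
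\item\label{thm_C_iii} If $k$ has characteristic zero and $n\geq 36$ is divisible by $4$, then $t_2(\HSpin_n)=2^d$.
\end{enumerate}
\end{thm}

Part \ref{thm_C_i} is contained in Proposition \ref{prop_torsors}. Part \ref{thm_C_ii} is Corollary \ref{cor_abelian}, where we apply a criterion from \cite{ORS}, and part \ref{thm_C_iii} is Corollary \ref{cor_half_spin}.

Section \ref{sec_prelim} collects the known results on quadratic forms, torsion indices, and codes that we need. Section \ref{sec_description} expresses the index of a torsor and the depth of an abelian subgroup in terms of codes. The two bounds of Theorem \ref{thm_A} are proved in Sections \ref{sec_lower} and \ref{sec_upper}. Section \ref{sec_comparison} proves Theorem \ref{thm_B}, and Section \ref{sec_applications} completes the proof of Theorem \ref{thm_C}. The numerical estimates needed for Theorem \ref{thm_B} are placed in Appendix \ref{app_numerical}.
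}

\section{Preliminaries}\label{sec_prelim}

\subsection{Laurent Series Fields}\label{sec_laurent}
Throughout, $k$ is an algebraically closed field of characteristic different from $2$ and $k_r=k((x_1))\cdots((x_r))$. This field has a henselian valuation with value group $\ZZ^r$ and residue field $k$. We write the group of square classes
\[
V_r=k_r^\times/k_r^{\times2}
\]
additively. It is an $\FF_2$--vector space with basis $x_1,\ldots,x_r$. Since $-1$ is a square, the quaternion symbol $(a,b)$ is alternating. The symbols $(x_i,x_j)$ with $i<j$ are linearly independent, as one sees by taking successive residues, \cite[Part I, \S7]{GMS}. Hence the homomorphism
\begin{equation}\label{eq_brauer}
\textstyle\bigwedge^2V_r\to\Br(k_r),\qquad a\wedge b\mapsto(a,b)
\end{equation}
is injective.

The next lemma is a case of Springer's theorem on quadratic forms over henselian fields. We recall the short argument.

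\begin{lem}\label{lem_springer}
Let $L/k_r$ be a finite field extension and let $a_1,\ldots,a_{2m}\in L^\times$. The form $\langle a_1,\ldots,a_{2m}\rangle$ is hyperbolic if and only if every class of $L^\times/L^{\times2}$ occurs an even number of times among the $a_i$.
\end{lem}
\begin{proof}
Every form $\langle a,a\rangle$ is hyperbolic. By Witt cancellation it is therefore enough to show that a diagonal form whose entries $b_i$ lie in distinct square classes is anisotropic. The valuation of $k_r$ extends to a henselian valuation $v$ of $L$ with residue field $k$. All units are squares by Hensel's Lemma, so the values $v(b_i)$ are distinct modulo $2v(L^\times)$. The nonzero terms of a sum $\sum b_iz_i^2$ thus have distinct values, and the sum only vanishes if all $z_i$ do.
\end{proof}

\subsection{Spin Torsors}\label{sec_spin}
Let $n\geq3$. We denote by $\SO_n$ and $\Spin_n$ the groups of the $n$--dimensional form $\langle1,\ldots,1\rangle$ over $k$. For a field $K\supseteq k$ there is an exact sequence of pointed sets
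\[
\SO_n(K)\to K^\times/K^{\times2}\to H^1(K,\Spin_n)\to H^1(K,\SO_n)\to\Br(K),
\]
see \cite[III.3.2]{Se}. The set $H^1(K,\SO_n)$ classifies $n$--dimensional quadratic forms of square determinant, and the last map is the Hasse--Witt invariant. The first map is the spinor norm, which is surjective because our form is isotropic. Writing $q_X$ for the quadratic form of a $\Spin_n$--torsor $X$ over $K$, we obtain the following.
\begin{enumerate}
\item\label{spin_i} A form $\langle a_1,\ldots,a_n\rangle$ is isomorphic to some $q_X$ if and only if $a_1\cdots a_n$ is a square and $\sum_{i<j}(a_i,a_j)=0$ in $\Br(K)$.
\item\label{spin_ii} A field extension $L/K$ splits $X$ if and only if $(q_X)_L\cong\langle1,\ldots,1\rangle$.
\end{enumerate}

\subsection{Torsion Indices}\label{sec_indices}
Let $\bG$ be a reductive $k$--group. Finite subgroups of $\bG$ are always assumed to have order invertible in $k$. A subgroup is \emph{toral} if it lies in a torus. Following \cite[\S1.3]{ORS}, the \emph{depth} of a finite abelian subgroup $A$ is
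\[
\depth(A)=\gcd\{[A:A\cap\bT]\mid \bT\text{ is a maximal torus of }\bG\},
\]
and $t_3(\bG)$ is the least common multiple of all such depths. It is clear from the definitions that $t_2(\bG)$ divides $t(\bG)$. It is shown in \cite{ORS} that $t_2(\bG)=t_3(\bG)$ when $k$ has characteristic zero. We only use this equality for the half-spin groups.

For an integer $m\geq 2$ we set
\begin{equation}\label{eq_lambda}
\lambda(m)=\left\lfloor\log\left(\tbinom{m}{2}+1\right)\right\rfloor.
\end{equation}

\begin{thm}[Totaro, {\cite[Theorem 0.1]{To1}}]\label{thm_totaro}
The groups $\Spin_{2m-1}$ and $\Spin_{2m}$ have the same torsion index $2^{\tau(m)}$, and $\tau(m)$ is either $m-1-\lambda(m)$ or $m-\lambda(m)$. The first values of $m$ for which the second case occurs are $9$ and $17$.
\end{thm}

Our $\tau(m)$ is $u(m-1)$ in the notation of \cite{To1}. For later use we list
\begin{equation}\label{eq_tau_table}
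\begin{array}{c|ccccccccccc}
m&2&3&4&5&6&7&8&9&10&11&12\\\hline
\tau(m)&0&0&1&1&1&2&3&4&4&5&5.
\end{array}
\end{equation}

\subsection{Binary Codes}\label{sec_codes}
We refer to \cite{MS} for background. A \emph{code} on a finite set $S$ is a linear subspace $C\subseteq\FF_2^S$. Its elements are called \emph{words} and its \emph{length} is $|S|$. The \emph{weight} $\wt(x)$ of a word is the size of its support, and $\one$ is the word with support $S$. Orthogonality refers to the form $x\cdot y=\sum_ix_iy_i$. A code is \emph{self-orthogonal} if $C\subseteq C^\perp$ and \emph{self-dual} if $C=C^\perp$. All words of a self-orthogonal code have even weight. A self-dual code of length $2m$ has dimension $m$ and contains $\one$. We use the following facts.
\begin{enumerate}
\item\label{codes_i} A self-orthogonal code of length $2m$ and dimension $e\geq 1$ which contains $\one$ lies in exactly $\prod_{i=1}^{m-e}(2^i+1)$ self-dual codes, see \cite{MST} or \cite[Ch.~19, \S6]{MS}. In particular, every self-orthogonal code of even length lies in a self-dual code.
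\item\label{codes_ii} By Rains \cite{Ra}, a self-dual code of length $N>0$ has a nonzero word of weight at most $4\lfloor N/24\rfloor+4$ if $N\not\equiv22\pmod{24}$, and of weight at most $4\lfloor N/24\rfloor+6$ if $N\equiv22\pmod{24}$.
\item\label{codes_iii} A self-dual code of length $26$ has a nonzero word of weight at most $6$, see \cite{CP} or \cite{CS}.
\end{enumerate}

\section{Description by Codes}\label{sec_description}
In this section we reduce the computation of both $t_2(\Spin_n)$ and $t_3(\Spin_n)$ to one combinatorial invariant. The passage from abelian subgroups of spin groups to self-orthogonal codes is that of Wood \cite{Wo}.

\subsection{Doubled Codes}\label{sec_doubled}
Let $S$ be a set of even cardinality. A \emph{pairing} $\pi$ of $S$ is a partition of $S$ into subsets of size $2$. We denote by $M_\pi\subseteq\FF_2^S$ the code of all words which are constant on each pair. It is self-dual. We call a code $D\subseteq\FF_2^S$ \emph{doubled} if $D\subseteq M_\pi$ for some pairing $\pi$ of $S$.

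For any code $D$ on $S$, declare $i,j\in S$ to be equivalent if $x_i=x_j$ for all $x\in D$, and call the equivalence classes the \emph{blocks} of $D$. We have $D\subseteq M_\pi$ precisely when each pair of $\pi$ lies in a block. Therefore, $D$ is doubled if and only if all of its blocks have even size.

\begin{defn}\label{defn_delta}
For a code $C$ of even length, let $\delta(C)$ be the smallest codimension in $C$ of a doubled subcode. Equivalently,
\begin{equation}\label{eq_delta}
\delta(C)=\min_\pi\,\dim\big((C+M_\pi)/M_\pi\big).
\end{equation}
For $m\geq 0$, let $d(m)$ be the maximum of $\delta(C)$ over all self-dual codes $C$ of length $2m$, and set $\kappa(m)=m-d(m)$.
\end{defn}

Thus $\kappa(m)$ is the largest integer such that every self-dual code of length $2m$ has a doubled subcode of that dimension.

\begin{lem}\label{lem_d}
Let $m\geq1$.
\begin{enumerate}
\item\label{lem_d_i} Every self-orthogonal code $C$ of length $2m$ has $\delta(C)\leq d(m)$.
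\item\label{lem_d_ii} There is a self-orthogonal code $C$ of length $2m$ with $\delta(C)=d(m)$ whose last coordinate is identically zero.
\item\label{lem_d_iii} We have $d(m)\leq d(m+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
\noindent\ref{lem_d_i}: By \eqref{eq_delta}, enlarging a code cannot decrease $\delta$. Now use \ref{sec_codes}\ref{codes_i}.

\noindent\ref{lem_d_ii}: Take a self-dual code $C'$ with $\delta(C')=d(m)$ and let $C$ consist of its words with last coordinate zero. Then $C'=C\oplus\FF_2\one$. Since $\one$ belongs to every $M_\pi$, we have $\delta(C)=\delta(C')$ by \eqref{eq_delta}.

\noindent\ref{lem_d_iii}: Appending two zero coordinates to a code either adds a block of size $2$ or enlarges one block by $2$. Hence it does not change which subcodes are doubled, and the claim follows from \ref{lem_d_i}.
\end{proof}

\subsection{The Code of a Torsor}\label{sec_code_torsor}
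Let $n\geq3$ and $m=\lceil n/2\rceil$. Given a $\Spin_n$--torsor $X$ over $k_r$, choose a diagonalization $q_X\cong\langle a_1,\ldots,a_n\rangle$. If $n$ is odd, also set $a_{2m}=1$. Viewing the $a_i$ in $V_r$, we get a linear map
\[
c\colon V_r^*\to\FF_2^{2m},\qquad\varphi\mapsto(\varphi(a_1),\ldots,\varphi(a_{2m})).
\]
We denote its image by $C_X$.

\begin{prop}\label{prop_torsors}
We use the notation of {\rm\ref{sec_code_torsor}}.
\begin{enumerate}
\item\label{prop_torsors_i} As $r$, $X$, and the diagonalization vary, $C_X$ runs through all self-orthogonal codes of length $2m$ supported on the first $n$ coordinates.
\item\label{prop_torsors_ii} The torsor $X$ is split by a multiquadratic extension of degree $2^{\delta(C_X)}$, and every finite splitting field of $X$ contains a multiquadratic extension of that degree. In particular, $\ind(X)=2^{\delta(C_X)}$.
\item\label{prop_torsors_iii} We have $t_2(\Spin_n)=2^{d(m)}$.
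\end{enumerate}
\end{prop}
\begin{proof}
\noindent\ref{prop_torsors_i}: The map $c$ makes sense for arbitrary $a_1,\ldots,a_n\in V_r$. Every code $C$ supported on the first $n$ coordinates is the image of such a map, since we may identify $V_r^*$ with $C$ for $r=\dim C$ and take the $a_i$ to be the coordinate functionals.

By \ref{sec_spin}\ref{spin_i} and the injectivity of \eqref{eq_brauer}, the $a_i$ come from a torsor if and only if $\sum_ia_i=0$ and $\sum_{i<j}a_i\wedge a_j=0$. The first condition says that all words in the image of $c$ have even weight. For $x=c(\varphi)$ and $y=c(\psi)$, the value of $\sum_{i<j}a_i\wedge a_j$ on $\varphi\wedge\psi$ is
\[
\sum_{i\neq j}x_iy_j=\wt(x)\wt(y)+x\cdot y\in\FF_2.
\]
The two conditions together therefore say that the image of $c$ is self-orthogonal.

\noindent\ref{prop_torsors_ii}: Let $L/k_r$ be a finite extension, let $U=\Ker(V_r\to L^\times/L^{\times2})$, and let $U^0\subseteq V_r^*$ be the annihilator of $U$. By \ref{sec_spin}\ref{spin_ii} and Witt cancellation, $L$ splits $X$ if and only if $\langle a_1,\ldots,a_{2m}\rangle_L$ is hyperbolic. Now $a_i$ and $a_j$ have the same square class in $L$ exactly when $i$ and $j$ lie in the same block of $c(U^0)$. So by Lemma \ref{lem_springer},
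\begin{equation}\label{eq_split}
L\text{ splits }X\iff c(U^0)\text{ is doubled}.
\end{equation}

Assume that $L$ splits $X$. The codimension of $c(U^0)$ in $C_X$ is at most $\dim U$, so $\dim U\geq\delta(C_X)$. By Kummer theory, $L$ contains the multiquadratic extension $k_r(\sqrt U)$ of degree $2^{\dim U}$, and hence also one of degree $2^{\delta(C_X)}$.

Conversely, let $D\subseteq C_X$ be doubled of codimension $\delta(C_X)$. Define $U$ by $U^0=c^{-1}(D)$ and set $L=k_r(\sqrt U)$. This extension has degree $2^{\delta(C_X)}$, and the kernel of $V_r\to L^\times/L^{\times2}$ is $U$. It splits $X$ by \eqref{eq_split}.

\noindent\ref{prop_torsors_iii}: Combine \ref{prop_torsors_i} and \ref{prop_torsors_ii} with Lemma \ref{lem_d}.
\end{proof}

We now turn to abelian subgroups. Maximal tori contain the center, and they correspond to one another under central isogenies. A subgroup of $\Spin_n$ is therefore toral if and only if its image in $\SO_n$ is toral.

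\begin{lem}\label{lem_toral}
Let $B\subset\SO_n$ be a finite abelian subgroup.
\begin{enumerate}
\item\label{lem_toral_i} The space $k^n$ is an orthogonal sum of hyperbolic planes spanned by isotropic eigenvectors of $B$ and of lines spanned by anisotropic eigenvectors of $B$.
\item\label{lem_toral_ii} The group $B$ is toral if and only if every character of $B$ of order $2$ has even multiplicity in $k^n$.
\end{enumerate}
\end{lem}
\begin{proof}
The eigenspaces $W_\chi$ and $W_\psi$ are orthogonal unless $\chi\psi=1$. If $\chi^2\neq1$, then $W_\chi$ and $W_{\chi^{-1}}$ are totally isotropic and dual to each other. If $\chi^2=1$, then $W_\chi$ is regular and so is a sum of hyperbolic planes and at most one line. This shows \ref{lem_toral_i}.

If the characters of order $2$ have even multiplicity, then this decomposition contains at most one line, and $B$ acts trivially on it. Hence $B$ lies in the product of the special orthogonal groups of the planes, which is a torus. Conversely, the weights of a maximal torus on $k^n$ come in pairs $\chi,\chi^{-1}$, apart from one trivial weight when $n$ is odd. This shows \ref{lem_toral_ii}.
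\end{proof}

\subsection{The Code of an Abelian Subgroup}\label{sec_code_subgroup}
Let $A\subset\Spin_n$ be a finite abelian subgroup and let $m=\lceil n/2\rceil$. Choose a decomposition of $k^n$ as in Lemma \ref{lem_toral}\ref{lem_toral_i} for the image of $A$. Let $e_1,\ldots,e_s$ be orthonormal vectors spanning its lines, and let $\chi_1,\ldots,\chi_s\colon A\to\{\pm1\}$ be their characters. Define a homomorphism $c\colon A\to\FF_2^{2m}$ by $\chi_i(a)=(-1)^{c(a)_i}$ for $i\leq s$ and $c(a)_i=0$ for $i>s$. We denote its image by $C_A$.

For a word $x$ of even weight with support $i_1<\ldots<i_w\leq s$, we let $e_x=e_{i_1}\cdots e_{i_w}\in\Spin_n(k)$, the product being taken in the Clifford algebra. These elements satisfy
\begin{equation}\label{eq_clifford}
e_xe_y=(-1)^{x\cdot y}e_ye_x\quad\text{and}\quad e_x^2=(-1)^{\wt(x)/2}.
\end{equation}

\begin{prop}\label{prop_subgroups}
We use the notation of {\rm\ref{sec_code_subgroup}}.
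\begin{enumerate}
\item\label{prop_subgroups_i} The code $C_A$ is self-orthogonal and $\depth(A)=2^{\delta(C_A)}$.
\item\label{prop_subgroups_ii} We have $t_3(\Spin_n)=2^{d(m)}$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\ref{prop_subgroups_i}: Each $a\in A$ acts with determinant $1$ on the planes of the decomposition, so $c(a)$ has even weight. Let $\bT_0\subset\Spin_n$ be the preimage of the product of the special orthogonal groups of the planes. It is commutative, it commutes with all $e_x$, and $a\in\bT_0e_{c(a)}$. Since $A$ is abelian, \eqref{eq_clifford} shows that $C_A$ is self-orthogonal.

Let $B\subseteq A$ be a subgroup. Each plane contributes $0$ or $2$ to the multiplicity of a character of $B$ of order $2$. By Lemma \ref{lem_toral}\ref{lem_toral_ii}, the group $B$ is thus toral if and only if all blocks of $c(B)$ have even size, except possibly the block on which $c(B)$ vanishes. As the length is even, this holds if and only if $c(B)$ is doubled. Consequently, the index of any toral subgroup of $A$ is divisible by $2^{\delta(C_A)}$, and the preimage of a largest doubled subcode is a toral subgroup of exactly that index.

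\noindent\ref{prop_subgroups_ii}: Let $C$ be a self-orthogonal code supported on the first $n$ coordinates and let $e_1,\ldots,e_n$ be the standard basis of $k^n$. Then $A=\{\pm e_x\mid x\in C\}$ is an abelian group with $C_A=C$. The claim now follows from \ref{prop_subgroups_i} and Lemma \ref{lem_d}.
\end{proof}

\section{Codes without Large Doubled Subcodes}\label{sec_lower}
Here we prove the lower bound for $d(m)$. As in \cite{MST}, we average over all self-dual codes of a given length. The point is that the proportion of codes meeting a fixed $M_\pi$ in dimension greater than $h$ is of size about $2^{-h^2/2}$, independently of the length.

\begin{lem}\label{lem_proportion}
Let $M$ be a self-dual code of length $2m$ and let $1\leq h\leq m-1$. Among all self-dual codes $C$ of length $2m$, the proportion with $\dim(C\cap M)>h$ is less than $2^{2-h(h+1)/2}$.
\end{lem}
\begin{proof}
Since $\one\in C\cap M$, such a code $C$ contains a subspace $E\subseteq M$ of dimension $h+1$ with $\one\in E$. These subspaces correspond to the $h$--dimensional subspaces of $M/\FF_2\one$, so there are
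\[
\prod_{i=m-h}^{m-1}(2^i-1)\Big/\prod_{i=1}^h(2^i-1)
\]
of them. Applying \ref{sec_codes}\ref{codes_i} to $E$ and to $\FF_2\one$, we see that the proportion of self-dual codes containing a given $E$ is $\prod_{i=m-h}^{m-1}(2^i+1)^{-1}$. The proportion in the statement is therefore less than $\prod_{i=1}^h(2^i-1)^{-1}$. Finally,
\[
\prod_{i=1}^h(1-2^{-i})\geq\frac12\Big(1-\sum_{i\geq2}2^{-i}\Big)=\frac14,
\]
and so $\prod_{i=1}^h(2^i-1)\geq2^{h(h+1)/2-2}$.
\end{proof}

\begin{prop}\label{prop_lower}
For $m\geq2$ we have $d(m)\geq m-\lceil\sqrt{2m\log m}\,\rceil$.
\end{prop}
\begin{proof}
Set $h=\lceil\sqrt{2m\log m}\,\rceil$. There is nothing to prove if $h\geq m$, which includes the case $m=2$. Otherwise $4\leq h\leq m-1$, and hence
\[
\frac{h(h+1)}{2}-2\geq\frac{h^2}{2}\geq m\log m.
\]
By Lemma \ref{lem_proportion}, for each pairing $\pi$ the proportion of self-dual codes $C$ with $\dim(C\cap M_\pi)>h$ is less than $m^{-m}$. The number of pairings is $1\cdot3\cdots(2m-1)$, which is at most $m^m$ by the inequality of arithmetic and geometric means. Therefore some self-dual code $C$ has $\dim(C\cap M_\pi)\leq h$ for all $\pi$. This code satisfies $\delta(C)\geq m-h$.
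\end{proof}

\section{Constructing Doubled Subcodes}\label{sec_upper}
We now prove the upper bound for $d(m)$ by building a pairing in stages. The first lemma says that after some coordinates have been paired, the remaining problem concerns a shorter self-dual code. The operation used in its proof is a case of the subtraction of Conway and Pless \cite{CP}.

\begin{lem}\label{lem_reduction}
Let $C$ be a self-dual code of length $2m$ and let $S$ be a set of $2s$ coordinates. Assume that $C$ has a subcode $D$ of dimension $j$ which is supported on $S$ and is doubled as a code on $S$. Then $C$ has a doubled subcode of dimension $j+\kappa(m-s)$.

In particular, the function $\kappa$ is non-decreasing.
\end{lem}
\begin{proof}
Let $S'$ be the complement of $S$. Choose a pairing $\pi$ of $S$ with $D\subseteq M_\pi$, and view $M=M_\pi$ as a subspace of $\FF_2^S\oplus\FF_2^{S'}$. Then $\dim M=s$ and $M^\perp=M\oplus\FF_2^{S'}$. Set $e=\dim(C\cap M)$, so that $e\geq j$. Since $C\cap M^\perp=(C+M)^\perp$, we have
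\[
\dim(C\cap M^\perp)=2m-(m+s-e)=m-s+e.
\]
The projection $p\colon C\cap M^\perp\to\FF_2^{S'}$ has kernel $C\cap M$, so its image $C'$ has dimension $m-s$. Because $M$ is self-orthogonal, $p$ preserves scalar products. Hence $C'$ is a self-dual code on $S'$.

Choose a pairing $\pi'$ of $S'$ with $\dim(C'\cap M_{\pi'})\geq\kappa(m-s)$. The subcode $p^{-1}(C'\cap M_{\pi'})$ of $C$ is contained in $M_{\pi\cup\pi'}$ and has dimension at least $e+\kappa(m-s)$. This proves the first claim. Taking $s=1$ and $D=0$ gives $\kappa(m)\geq\kappa(m-1)$.
\end{proof}

The next lemma supplies the subcode $D$. Its hypothesis involves only the dimension of the code, which may be very small compared with the length.

\begin{lem}\label{lem_greedy}
Let $E$ be a code of even length with $\dim E\geq2^j$. Then $E$ has a doubled subcode of dimension $j$.
\end{lem}
\begin{proof}
The zero code is doubled. Suppose that $D\subseteq E$ is doubled of dimension $i<j$. The blocks of $D$ correspond to distinct linear functionals on $D$, so there are at most $2^i$ of them. Let $E'\subseteq E$ consist of the words whose support meets every block of $D$ in a set of even size. Each block imposes one linear condition, so
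\[
\dim E'\geq2^j-2^i\geq2^i>i.
\]
We may therefore choose $x\in E'$ with $x\notin D$. The blocks of $D+\FF_2x$ are obtained by dividing each block of $D$ according to the value of $x$. The part where $x$ is $1$ has even size by the choice of $x$, and hence so does the part where $x$ is $0$. Thus $D+\FF_2x$ is doubled of dimension $i+1$, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop_upper}
Let $j\geq1$.
\begin{enumerate}
\item\label{prop_upper_i} For all $l\geq0$ we have $\kappa(2l+2^j)\geq\kappa(l)+j$.
\item\label{prop_upper_ii} If $m\geq j2^j$, then $d(m)\leq m-\frac12j(j+1)$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\ref{prop_upper_i}: Set $m=2l+2^j$ and let $C$ be a self-dual code of length $2m$. Let $S$ be any set of $2(m-l)$ coordinates. The words of $C$ which vanish on the other $2l$ coordinates form a code on $S$ of dimension at least $m-2l=2^j$. By Lemma \ref{lem_greedy} it has a doubled subcode of dimension $j$. Lemma \ref{lem_reduction} with $s=m-l$ now gives a doubled subcode of $C$ of dimension $j+\kappa(l)$.

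\noindent\ref{prop_upper_ii}: The integers $m_i=i2^i$ satisfy $m_0=0$ and $m_i=2m_{i-1}+2^i$. So \ref{prop_upper_i} gives $\kappa(m_j)\geq1+2+\ldots+j$. Since $\kappa$ is non-decreasing, the same bound holds for $\kappa(m)$.
\end{proof}

By Proposition \ref{prop_torsors}\ref{prop_torsors_iii}, we have now proved the first two parts of Theorem \ref{thm_A}. The third follows.

\begin{cor}\label{cor_asymptotic}
As $n\to\infty$, we have $t_2(\Spin_n)=2^{n/2-o(n)}$ and
\[
t(\Spin_n)/t_2(\Spin_n)\geq n^{(\frac12-o(1))\log n}.
\]
\end{cor}
\begin{proof}
Let $m=\lceil n/2\rceil$. The first claim follows from Proposition \ref{prop_lower} and $d(m)\leq m$. For the second, $2(\binom m2+1)\leq m^2$ and Theorem \ref{thm_totaro} give $\tau(m)\geq m-2\log m$. The integer $j=\lfloor\log m-\log\log m\rfloor$ satisfies $j2^j\leq m$. Hence for large $m$, Proposition \ref{prop_upper}\ref{prop_upper_ii} yields
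\[
\tau(m)-d(m)\geq\tfrac12j(j+1)-2\log m=\big(\tfrac12-o(1)\big)(\log n)^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem_gap}
Our two bounds say that
\[
\big(\tfrac12-o(1)\big)(\log m)^2\leq\kappa(m)\leq\lceil\sqrt{2m\log m}\,\rceil.
\]
We have not determined the order of magnitude of $\kappa(m)$ within this range. An exact formula for $t_2(\Spin_n)$ would have to do so.
\end{remark}

\section{Comparison of the Two Indices}\label{sec_comparison}
Since $t_2(\Spin_n)$ divides $t(\Spin_n)$, we always have $d(m)\leq\tau(m)$. We first give three codes which attain this bound. We use the following observation. If $D\subseteq M_\pi$ has length $2m$, then keeping one coordinate from each pair of $\pi$ identifies $D$ with a code $\overline D$ of length $m$ and halves all weights.

\begin{example}\label{ex_codes}
\begin{enumerate}
\item[]
\item\label{ex_codes_i} The extended Hamming code of length $8$ is self-dual and has no word of weight $2$. It is therefore not of the form $M_\pi$, and so $d(4)\geq1$.

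\item\label{ex_codes_ii} Let $H\subset\FF_2^7$ be the simplex code. It is self-orthogonal of dimension $3$, and its seven nonzero words have weight $4$. The code $C=(H\oplus H)+\FF_2\one$ is self-dual of length $14$. Its words outside $H\oplus H$ have weight at least $6$, so $C$ has no word of weight $2$ and exactly $14$ words of weight $4$. Suppose that $D\subset C$ is doubled of dimension $6$. Then $\overline D$ is a hyperplane in $\FF_2^7$ with no word of weight $1$, so it consists of all words of even weight. This gives $\binom72=21$ words of weight $4$ in $C$, a contradiction. Hence $d(7)\geq2$.

\item\label{ex_codes_iii} The extended Golay code is self-dual of length $24$ with minimum weight $8$. If $D$ is a doubled subcode, then the nonzero words of $\overline D\subseteq\FF_2^{12}$ have weight at least $4$. Deleting one more coordinate gives a code of length $11$ and of the same dimension, whose words are at distance at least $3$ from each other. The balls of radius $1$ around these words are disjoint, so $12\cdot2^{\dim D}\leq2^{11}$ and $\dim D\leq7$. Hence $d(12)\geq5$.
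\end{enumerate}
\end{example}

\begin{thm}\label{thm_equality}
Let $m\geq2$. Then $d(m)=\tau(m)$ if and only if $m\leq7$ or $m=12$. Equivalently, for $n\geq3$ we have $t_2(\Spin_n)=t(\Spin_n)$ if and only if $n\leq14$ or $n\in\{23,24\}$.
\end{thm}
\begin{proof}
If $m\leq7$ or $m=12$, then $d(m)\geq\tau(m)$ by Example \ref{ex_codes}, Lemma \ref{lem_d}\ref{lem_d_iii}, and \eqref{eq_tau_table}. So equality holds.

If $m=9$, then Lemma \ref{lem_table} gives $\kappa(9)\geq\kappa(8)\geq6$. Thus $d(9)\leq3$, while $\tau(9)=4$. For all remaining $m$, Lemma \ref{lem_numerical} gives $\kappa(m)\geq\lambda(m)+2$. Together with Theorem \ref{thm_totaro}, this shows that
\[
d(m)\leq m-2-\lambda(m)<\tau(m).
\]
The statement about the groups follows from Proposition \ref{prop_torsors}\ref{prop_torsors_iii}.
\end{proof}

\section{Abelian Torsors and Half-spin Groups}\label{sec_applications}

\subsection{Splitting by Abelian Torsors}\label{sec_ors}
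We recall the case $p=2$ of \cite[Theorem 1.8]{ORS}, slightly weakened for $g=1$. Let $g\geq1$ and let $A\subset\bG$ be an elementary abelian $2$--subgroup of rank $r$ such that $A/(A\cap\bT)$ has rank at least $9g^2+2g-1$ for every maximal torus $\bT$. Then the $\bG$--torsor induced from a connected $A$--torsor over $k_r$ is not split by the function field of any torsor under a $g$--dimensional abelian variety over $k_r$.

\begin{cor}\label{cor_abelian}
Let $n\geq3$ and $m=\lceil n/2\rceil$. There is a $\Spin_n$--torsor over some $k_r$ which is not split by the function field of any torsor under an abelian variety of dimension $g\geq1$ with $9g^2+2g\leq d(m)$.
\end{cor}
\begin{proof}
Take a code $C$ as in Lemma \ref{lem_d}\ref{lem_d_ii}. Since $C$ is self-orthogonal, the function $x\mapsto\wt(x)/2\bmod2$ is linear on $C$. Its kernel $C'$ has codimension at most $1$, so $\delta(C')\geq d(m)-1$ by \eqref{eq_delta}. By \eqref{eq_clifford}, the subgroup $A=\{\pm e_x\mid x\in C'\}$ of $\Spin_n$ is elementary abelian. By Proposition \ref{prop_subgroups}\ref{prop_subgroups_i}, the group $A/(A\cap\bT)$ has rank at least $d(m)-1$ for every maximal torus $\bT$. Now apply \ref{sec_ors}.
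\end{proof}

\subsection{Half-spin Groups}
Let $n\geq8$ be divisible by $4$. The half-spin group is $\HSpin_n=\Spin_n/\bmu$, where $\bmu$ is a central subgroup of order $2$ which maps isomorphically onto $\{\pm1\}\subset\SO_n$. It has more abelian subgroups than $\Spin_n$, but the additional ones have small depth.

\begin{prop}\label{prop_half_spin}
Let $2^v$ be the largest power of $2$ dividing $n$. Then $t_3(\Spin_n)$ divides $t_3(\HSpin_n)$, which in turn divides the larger of $t_3(\Spin_n)$ and $2^{v+1}$.
\end{prop}
\begin{proof}
For a finite subgroup $A$, the indices $[A:A\cap\bT]$ do not change when we enlarge $A$ by the center, or when we take its image or preimage under a central isogeny. This gives the first divisibility.

Let $A\subset\HSpin_n$ be a finite abelian subgroup containing the center, let $\widetilde A$ be its preimage in $\Spin_n$, and let $B$ be the image of $\widetilde A$ in $\SO_n$. If $\widetilde A$ is abelian, then $\depth(A)$ divides $t_3(\Spin_n)$. Otherwise the commutator subgroup of $\widetilde A$ is $\bmu$, and the commutator is a nontrivial alternating pairing $B\times B\to\{\pm1\}$. Let $R$ be its radical. Then $B/R$ is a symplectic $\FF_2$--vector space of dimension $2e$ for some $e\geq1$. Let $N\subset B$ be the preimage of a Lagrangian subspace. It is a normal abelian subgroup of index $2^e$.

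Every character $\chi$ of $N$ occurring in $k^n$ has $\chi(-1)=-1$. Conjugation by $b\in B$ therefore multiplies $\chi$ by the character of $N/R$ given by the commutator with $b$, and all $2^e$ characters of $N/R$ arise in this way. Thus $\chi$ and $\chi\psi$ have the same multiplicity for every character $\psi$ of $N/R$. In particular $2^e$ divides $n$.

Fix $\psi\neq1$ and let $N'\subset N$ be its kernel. A character of $N'$ has two extensions to $N$, which differ by $\psi$, so its multiplicity in $k^n$ is even. By Lemma \ref{lem_toral}\ref{lem_toral_ii}, the subgroup $N'$ is toral. It has index $2^{e+1}$ in $B$, so $\depth(A)$ divides $2^{v+1}$.
\end{proof}

\begin{cor}\label{cor_half_spin}
Let $n=2m\geq36$ be divisible by $4$. Then $t_3(\HSpin_n)=2^{d(m)}$. If $k$ has characteristic zero, then also $t_2(\HSpin_n)=2^{d(m)}$.
\end{cor}
\begin{proof}
By Propositions \ref{prop_subgroups} and \ref{prop_half_spin} and by \ref{sec_indices}, it suffices to check that $d(m)\geq v+1$. If $n<64$, then $v\leq4$ and $d(m)\geq d(12)\geq5$. If $n\geq64$, then $\log m\leq5m/32$, and so $\sqrt{2m\log m}\leq9m/16$. Proposition \ref{prop_lower} then gives
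\[
d(m)\geq\tfrac{7}{16}m-1\geq\tfrac{5}{32}m+2\geq\log m+2\geq v+1.\qedhere
\]
\end{proof}

\appendix
\section{Numerical Estimates}\label{app_numerical}
Proposition \ref{prop_upper} improves on Totaro's bound only when $m$ is large. To treat all $m$, we apply Lemma \ref{lem_reduction} to a single word of small weight. For $m\geq2$, set
\[
\rho(m)=\begin{cases}
3&\text{if }m=13,\\
2\lfloor m/12\rfloor+3&\text{if }m\equiv11\pmod{12},\\
2\lfloor m/12\rfloor+2&\text{otherwise}.
\end{cases}
\]
In all cases $\rho(m)\leq m/6+2$.

\begin{lem}\label{lem_step}
For $m\geq2$ we have $\kappa(m)\geq\kappa(m-\rho(m))+1$.
\end{lem}
\begin{proof}
By \ref{sec_codes}\ref{codes_ii} and \ref{codes_iii}, a self-dual code of length $2m$ has a nonzero word $x$ of weight $2s\leq2\rho(m)$. The code $\FF_2x$ is doubled as a code on the support of $x$. Lemma \ref{lem_reduction} gives a doubled subcode of dimension $1+\kappa(m-s)$, and $\kappa(m-s)\geq\kappa(m-\rho(m))$.
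\end{proof}

\begin{lem}\label{lem_table}
We have the lower bounds
\[
\begin{array}{c|cccccccc}
m&6&8&10&13&17&21&27&33\\\hline
\kappa(m)\geq&5&6&7&8&9&10&11&12.
\end{array}
\]
Furthermore, $\kappa(2^i+1)\geq2i+2$ for all $i\geq5$.
\end{lem}
\begin{proof}
The first entry holds because $d(6)\leq\tau(6)=1$. For the other values of $m$ in the table, $\rho(m)$ is $2,2,3,4,4,6,6$ respectively. In each case $m-\rho(m)$ is the preceding value in the table, so the entries follow from Lemma \ref{lem_step}.

The last entry is the case $i=5$ of the second claim. Assume that claim holds for $i$ and set $m=2^{i+1}+1$. Two applications of Lemma \ref{lem_step} give $\kappa(m)\geq\kappa(m')+2$ for an integer $m'$ with
\[
m'\geq m-2\Big(\frac m6+2\Big)\geq\frac{m+1}{2}=2^i+1,
\]
where the second inequality uses $m\geq27$. Hence $\kappa(m)\geq2i+4$.
\end{proof}

\begin{lem}\label{lem_numerical}
If $m\geq8$ and $m\notin\{9,12\}$, then $\kappa(m)\geq\lambda(m)+2$.
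\end{lem}
\begin{proof}
Both $\kappa$ and $\lambda$ are non-decreasing. For $m=8,11,16,23,32$, the values of $\binom m2+1$ are $29,56,121,254,497$ respectively. Together with Lemma \ref{lem_table}, this gives
\[
\begin{array}{c|ccccc}
m&8&10,11&13,\ldots,16&17,\ldots,23&24,\ldots,32\\\hline
\lambda(m)\leq&4&5&6&7&8\\
\kappa(m)\geq&6&7&8&9&10,
\end{array}
\]
which proves the claim for $m\leq32$. Otherwise $2^i<m\leq2^{i+1}$ for some $i\geq5$. Then $\binom m2+1<2^{2i+1}$ and so $\lambda(m)\leq2i$, whereas $\kappa(m)\geq2i+2$ by Lemma \ref{lem_table}.
\end{proof}

\end{document}
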